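\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\conv}{conv}

\title{The Smoothness of Transnormal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether the leaves of every transnormal system are spanned by smooth vector fields, that is, whether every transnormal system is a singular Riemannian foliation. Molino's conjecture is the special case of leaf closures. We prove that a transnormal system with closed leaves on a complete Riemannian manifold is smooth outside a closed set of codimension at least seven. It is smooth everywhere if its codimension is at most two, if its leaves have dimension at most four, if the manifold has dimension at most seven, if the leaf space is a Riemannian orbifold, or if its slices are built from representations by products and Clifford compositions. The proof rests on a pointwise criterion, valid in all dimensions, for smoothness along a leaf. The criterion also shows that $C^1$ generators can be replaced by smooth ones, and it contains the Molino-Alexandrino-Radeschi Theorem.
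\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study whether the smoothness axiom in the definition of a singular Riemannian foliation follows from the metric axiom. We prove that for closed leaves it does so outside a closed set of codimension at least seven. We also prove that it does so everywhere when the codimension is at most two, when the leaves have dimension at most four, when the manifold has dimension at most seven, and when the leaf space is a Riemannian orbifold. In arbitrary dimension and codimension, smoothness can fail only at a point whose slice cannot be built from representations by products and Clifford compositions.

Recall that a \emph{transnormal system} \cite{bolton} on a complete Riemannian manifold $M$ is a partition $\cF$ into complete, connected, injectively immersed smooth submanifolds, the leaves, such that a geodesic perpendicular to one leaf is perpendicular to all the leaves it meets. Nothing is assumed about how the leaves vary. We call $\cF$ \emph{smooth at $p$} if each vector tangent to the leaf $L_p$ at $p$ is the value of a smooth local vector field everywhere tangent to the leaves. A \emph{singular Riemannian foliation} is a transnormal system that is smooth at all points. We call $\cF$ \emph{closed} if its leaves are properly embedded.

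Molino \cite{molino} proved that the leaf closures of a singular Riemannian foliation form a closed transnormal system, and conjectured that this system is smooth. Alexandrino and Radeschi confirmed the conjecture in \cite{ar1,ar2}. De Melo and Struchiner \cite{ms} later gave a shorter proof of this Molino-Alexandrino-Radeschi (MAR) Theorem, by lifting the linearized foliation to a frame bundle. Both proofs begin by linearizing the smooth vector fields of the given foliation, so neither applies to a transnormal system for which no such fields are known.

Whether every transnormal system is smooth is recorded as an open question in \cite[Sec.~2.1]{mr-lap}. Lytchak and Wilking pose the case of closed leaves, as a generalization of Molino's conjecture, in the first of the open questions in \cite{lw}. Their paper concerns the regularity of the individual leaves and of the leaf space. For the existence of smooth vector fields, the best general result we know of is due to Mendes and Radeschi \cite[App.~B]{mr-lap}. It gives smoothness on the strata of codimension at most two in $M$, hence outside a set of codimension three.

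Our approach is to compare the slices at different points of a leaf $L$. Their leaf spaces are locally identified by canonical isometries. We show that $\cF$ is smooth along $L$ as soon as each of these isometries is induced by a linear map. No regularity is required of the linear maps, because the moments of the nearby leaves are smooth tensor fields on $L$, and a smooth reduction of the normal frame bundle can be read off from them. It is even enough that the points of $L$ fall into countably many linear congruence classes. Smoothness thus becomes a rigidity question about foliations of Euclidean spaces, to which classification and lifting theorems can be applied.

We do not settle the question in full. Non-closed leaves are not treated, and Remark \ref{rem:open} states what is missing for closed ones. The argument runs as follows:
\begin{itemize}
\item In Section \ref{sec:slices} we construct the slices along a leaf and the isometries between their leaf spaces.
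\item In Theorem \ref{thm:criterion} we prove the criterion for smoothness along a leaf. Corollary \ref{cor:mar} derives from it the MAR Theorem and the passage from $C^1$ to smooth vector fields.
\item In Section \ref{sec:models} we introduce standard models. Theorem \ref{thm:standard} shows that there are countably many of them and that the isometric flows on their leaf spaces that fix the origin lift to linear isometries.
\item Finally, in Section \ref{sec:main} we show that slices of small dimension or with flat leaf space are standard, and we prove the main result, Theorem \ref{thm:main}.
\end{itemize}

\section{Slices of Transnormal Systems}\label{sec:slices}

This section describes a closed transnormal system near a leaf without using vector fields. The results are essentially known, see \cite{molino}, \cite{kl} and \cite[App.~B]{mr-lap}. We give short proofs of the precise forms that we need.

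Throughout, $M$ is complete and connected and $\cF$ is a closed transnormal system on $M$. A partition into connected, properly embedded smooth submanifolds is transnormal if and only if it is \emph{equidistant}, meaning that the distance from a point $x$ to a leaf depends only on $L_x$ \cite[Sec.~2.1]{mr-lap}. Hence $M/\cF$ is a metric space. A function is \emph{basic} if it is constant on leaves. The codimension of $\cF$ is the least codimension of a leaf.

\begin{definition}[Model]
A \emph{model} is a closed transnormal system on a Euclidean vector space that has the origin as a leaf.
\end{definition}

Fix a leaf $L$ with normal bundle $\pi:\nu L\to L$. Choose a positive continuous function $\varepsilon$ on $L$ so small that $\exp$ is a diffeomorphism from $\cO=\{v\in\nu L:|v|<\varepsilon(\pi v)\}$ onto an open set $U$, and that for $v\in\cO$ the radial segment is the only shortest path from $L$ to $\exp v$. The first statement is Molino's homothety lemma.

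\begin{lemma}\label{lem:homothety}
Let $v,w,tv,tw\in\cO$ with $t>0$. If $\exp v$ and $\exp w$ lie on the same leaf, then so do $\exp tv$ and $\exp tw$.
\end{lemma}

\begin{proof}
By equidistance $|v|=|w|=r$. The leaf $L'$ through $\exp tv$ is at distance $tr$ from $L$ and at distance $|1-t|r$ from $\exp v$. So there is $y\in L'$ at distance $|1-t|r$ from $\exp w$. If $t\le1$, then $y$ lies on a shortest path from $\exp w$ to $L$. If $t>1$, the radial segment to $\exp w$ followed by a shortest path to $y$ has length $d(L,y)$, and is therefore unbroken. In both cases $y=\exp tw$.
\end{proof}

In particular, positive homotheties permute the leaves of any model.

\begin{definition}[Normal Class]
For $v,w\in\nu L$ write $v\sim w$ if $\exp tv$ and $\exp tw$ lie on the same leaf for all small $t>0$. The equivalence classes are called \emph{normal classes}.
\end{definition}

\begin{proposition}\label{prop:submersion}
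Every normal class $N$ is a properly embedded submanifold of $\nu L$ on which the norm is constant, and $\pi:N\to L$ is a proper surjective submersion.
\end{proposition}

\begin{proof}
The norm is constant by equidistance, and we may assume it is not zero. Let $v\in N$ and let $D\subset L$ be any relatively compact open set containing $\pi v$. For small $t>0$, Lemma \ref{lem:homothety} gives
\begin{equation}\label{eq:class}
tN|_D=\cO|_D\cap\exp^{-1}(L_{\exp tv}).
\end{equation}
Hence $N$ is a properly embedded submanifold and $\pi|_N$ is proper. A shortest geodesic from $q\in D$ to $L_{\exp tv}$ has length $t|v|$ and is normal to $L$. So $\pi|_N$ is onto.

The function $f=\frac12d(L,\cdot)^2$ is basic, and smooth on $U$. For $x\in U\setminus L$ put
\[
\mu(x)=\min\{\Hess f(w,w):\ w\perp T_xL_x,\ |w|=1\}.
\]
Let $x'\in U$ lie on $L_x$. By the surjectivity just proved, applied to $L_x$, every unit normal vector at $x$ is equivalent to one at $x'$. Along the two corresponding geodesics $f$ takes the same values for small positive times. Thus $\mu(x)=\mu(x')$.

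Now let $v\in N$ lie over $q$, and trivialize $\nu L$ orthogonally near $q$. By \eqref{eq:class}, in the coordinates given by $\exp$ the leaf through $\exp tv$ has tangent space $\{(a,tb):(a,b)\in T_vN\}$. As $t\to0$ this converges to
\[
d\pi(T_vN)\oplus(T_vN\cap\nu_qL)\subset T_qL\oplus\nu_qL.
\]
At $q$, the Hessian of $f$ is the orthogonal projection onto $\nu_qL$. Hence $\mu(\exp tv)$ tends to $1$ if $d\pi(T_vN)=T_qL$, and to $0$ otherwise. The limit is the same for all $v\in N$. By Sard's theorem the surjection $\pi|_N$ has a regular point, so all its points are regular.
\end{proof}

Let $D\subset L$ be a relatively compact open disc. By Ehresmann's theorem each $N|_D$ is a trivial bundle over $D$. We call its connected components \emph{sheets}. A sheet $S$ meets each fiber $\nu_qL$, $q\in D$, in a compact connected submanifold $S_q$. By \eqref{eq:class},
\begin{equation}\label{eq:dim}
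\dim L_{\exp v}=\dim L+\dim S_q\qquad\text{for }v\in S_q\cap\cO.
\end{equation}

\begin{definition}[Slice]
The \emph{slice} of $\cF$ at $q$ is the partition $\cF_q$ of $\nu_qL$ into the sets $S_q$, that is, into the connected components of the fibers of the normal classes.
\end{definition}

\begin{theorem}\label{thm:slices}
Every slice is a model. For $p,q\in D$, the correspondence $S_p\mapsto S_q$ is an isometry
\[
\tau_{pq}:\nu_pL/\cF_p\to\nu_qL/\cF_q
\]
that preserves the origins.
\end{theorem}

\begin{proof}
Both claims follow once we show that, for distinct sheets $S$ and $S'$, the Euclidean distance from $v\in S$ to $S'_{\pi v}$ does not depend on $v$. Let $c:[0,1]\to S$ be a smooth path, and for small $t>0$ put
\[
\rho_t(s)=d\bigl(\exp tc(s),\exp(tS')\bigr).
\]
Then $\rho_t=O(t)$ uniformly in $s$. For small $t$ only points over a fixed compact subset of $D$ compete in this distance, so it is attained. Since $\exp(tS')$ is open in a leaf, a geodesic attaining it is perpendicular to that leaf. By transnormality it is also perpendicular to the leaf containing the curve $\exp tc$. The first variation formula gives $\rho_t(s')\le\rho_t(s)+o(|s'-s|)$ at every $s$. As $\rho_t$ is Lipschitz, it is constant.

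It remains to check that $\rho_t(s)/t$ tends to $d(c(s),S'_q)$, where $q=\pi c(s)$. In the coordinates used above, the metric at $q$ is that of $T_qL\oplus\nu_qL$. Comparing with the points $\exp tw$, $w\in S'_q$, gives the upper bound. If $\exp tw_t$ is a nearest point, then $\rho_t(s)\ge(1-o(1))\,t\,|c(s)-w_t|$, where the difference is taken between fiber coordinates. All limit points of $w_t$ lie in $S'_q$, which gives the lower bound.
\end{proof}

\section{Linear Congruences and Smoothness}\label{sec:criterion}

This section characterizes smoothness along a leaf by a condition on pairs of points. We keep the notation of Section \ref{sec:slices}.

\begin{definition}[Congruence]
A \emph{congruence} from $p\in L$ to $q\in L$ is a linear isometry $g:\nu_pL\to\nu_qL$ with $gv\sim v$ for all $v$. If one exists, $p$ and $q$ are \emph{congruent}.
\end{definition}

Equivalently, $gN_p=N_q$ for every normal class $N$. Being congruent is an equivalence relation on $L$. Its classes are closed, because the orthogonal group is compact and the normal classes are closed. A linear isometry that induces $\tau_{pq}$ is a congruence.

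We call a local diffeomorphism $\Phi$ of $M$ \emph{leafwise} if $\Phi(x)\in L_x$ for all $x$ in its domain. The criterion is the following:

\begin{theorem}\label{thm:criterion}
For a leaf $L$ of a closed transnormal system $\cF$, the following are equivalent:
\begin{enumerate}[i)]
\item $\cF$ is smooth at every point of $L$;
\item the leafwise local $C^1$ diffeomorphisms have a dense orbit in $L$;
\item any two points of $L$ are congruent;
\item $L$ has at most countably many congruence classes;
\item for every $p\in L$ there is a smooth family of congruences $g_q:\nu_pL\to\nu_qL$, defined for $q$ near $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i) implies (ii).} The flows of vector fields tangent to the leaves are leafwise. By (i) their orbits in $L$ are open, and $L$ is connected.

\smallskip
\noindent\textbf{(ii) implies (iii).} We linearize, as in \cite{mr-slice}. Let $\Phi$ be leafwise and $C^1$, with $\Phi(p)=q$. Let $g:\nu_pL\to\nu_qL$ be the normal component of $d\Phi_p$. For $v\in\nu_pL$ and small $t>0$, Lemma \ref{lem:homothety} gives
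\[
t^{-1}\exp^{-1}\bigl(\Phi(\exp tv)\bigr)\sim v.
\]
The left side tends to $gv$. Since normal classes are closed, $gv\sim v$, and in particular $|gv|=|v|$. So $g$ is a congruence. A dense orbit therefore lies in one congruence class, and that class is closed.

\smallskip
\noindent\textbf{(iii) implies (iv)} trivially.

\smallskip
\noindent\textbf{(iv) implies (v).} For a normal class $N$ and $k\ge0$, define the moment
\[
T_{N,k}(q)=\int_{N_q}v^{\otimes k}\,d\mathrm{vol}(v)\in\mathrm{Sym}^k(\nu_qL),
\]
using the volume that $N_q$ inherits from $\nu_qL$. By Proposition \ref{prop:submersion} this is a smooth tensor field on $L$. A compactly supported measure is determined by its moments. Hence a linear isometry $\nu_pL\to\nu_qL$ is a congruence if and only if it takes $T_{N,k}(p)$ to $T_{N,k}(q)$ for all $N$ and $k$.

Let $T$ be a finite list of moments. Any orthogonally invariant polynomial evaluated on $T$ is a continuous function on $L$. By (iv) it takes countably many values, so it is constant. Invariant polynomials separate the orbits of a compact group. Thus for all $p,q\in L$ the compact set of linear isometries taking $T(p)$ to $T(q)$ is nonempty. As $T$ varies these sets have the finite intersection property, so $p$ and $q$ are congruent.

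Put $V=\nu_pL$ and let $K\subset O(V)$ be the group of congruences from $p$ to itself. Descending chains of compact Lie groups stabilize, so there is a finite list $T$ such that the stabilizer of $T(p)$ is exactly $K$. In an orthogonal trivialization of $\nu L$ near $p$, the list $T$ is a smooth map with values in the embedded orbit $O(V)\cdot T(p)\cong O(V)/K$. A local section of $O(V)\to O(V)/K$ then gives a smooth family $g_q$ with $g_qT(p)=T(q)$. Each $g_q$ differs from a congruence by an element of $K$, and so is a congruence.

\smallskip
\noindent\textbf{(v) implies (i).} The map $(q,v)\mapsto\exp(g_qv)$ is a diffeomorphism from a neighborhood of $(p,0)$ in $L\times\nu_pL$ onto a neighborhood of $p$. By Lemma \ref{lem:homothety} it sends each set $\{v=\mathrm{const}\}$ into a leaf. So it carries the vector fields on the factor $L$ to the required extensions.
\end{proof}

Two consequences are immediate.

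\begin{corollary}\label{cor:mar}
\begin{enumerate}[a)]
\item A closed transnormal system whose leaves are spanned by $C^1$ vector fields is a singular Riemannian foliation.
\item \textup{(MAR Theorem \cite{ar2}.)} The leaf closures of a singular Riemannian foliation on a complete manifold form a singular Riemannian foliation.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the flows of the given fields are leafwise, $C^1$, and transitive on each leaf. In (b), the closures form a closed transnormal system by \cite{molino}. The flows of the vector fields tangent to the original foliation are leafwise for this system, and they have a dense orbit in each closure. In both cases condition (ii) holds.
\end{proof}

\section{Standard Models and Their Isometries}\label{sec:models}

This section provides a class of slices for which condition (iv) of Theorem \ref{thm:criterion} always holds. Counting the slices up to linear isometry is not enough for this, since the isometries $\tau_{pq}$ must also be controlled.

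Let $(V,\cF)$ be a model, and let $I(\cF)$ be the group of isometries of $V/\cF$ that fix the origin. As $V/\cF$ is an Alexandrov space, $I(\cF)$ is a compact Lie group \cite{fy}. The linear isometries of $V$ that permute the leaves induce a closed subgroup $\Lambda(\cF)\subset I(\cF)$.

\begin{definition}[Lifting Property]
A model has the \emph{lifting property} if $\Lambda(\cF)$ contains the identity component $I(\cF)^0$ or, equivalently, has finite index in $I(\cF)$.
\end{definition}

A model is \emph{homogeneous} if its leaves are the orbits of a compact connected subgroup of $O(V)$. The other building blocks come from Clifford systems. Let $P_0,\dots,P_m$ be anticommuting symmetric involutions of $E=\R^{2l}$, with $m\ge1$, $l\ge2$ and $l\ne m+1$. Put $W=\R^{m+1}$ and
\[
\kappa:E\to W,\qquad\kappa(x)=(\langle P_0x,x\rangle,\dots,\langle P_mx,x\rangle).
\]
We use the following facts from \cite{rad-cliff}. One has $|\kappa(x)|\le|x|^2$, with equality everywhere if $l=m$. For a unit vector $u\in W$, the operator $P_u=\sum u_iP_i$ is an involution, and $\kappa(x)=|x|^2u$ exactly when $P_ux=x$. Every element of $SO(W)$ is covered through $\kappa$ by a linear isometry of $E$. If $l>m+1$, the fibers of $\kappa$ in the unit sphere are equidistant, and their quotient is the unit disc of $W$ with the hemisphere metric of curvature $4$.

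\begin{definition}[Composed Model]
Let $E'$ be a Euclidean space, possibly zero, and let $\cF_0$ be a model on $W\oplus E'$ for which $(w,x')\mapsto|w|$ is basic. A model on $E\oplus E'$ is \emph{composed over $\cF_0$} if its leaves are the nonempty sets
\[
\{(x,x'):\ |x|=r,\ (\kappa(x),x')\in a_0\},\qquad r\ge0,\quad a_0\in\cF_0.
\]
\end{definition}

For $E'=0$ these are the composed foliations of \cite{rad-cliff}. Taking for $\cF_0$ the foliation by points gives the Clifford foliations, among them the octonionic Hopf fibration. Taking concentric spheres gives the isoparametric families of Ferus, Karcher and M\"unzner.

\begin{definition}[Standard Model]
The \emph{standard} models form the smallest class of models that contains the homogeneous ones and is closed under linear isometries, products and composition.
\end{definition}

\begin{theorem}\label{thm:standard}
Up to linear isometry there are countably many standard models, and all of them have the lifting property.
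\end{theorem}

We need three lemmas. The first is known for singular Riemannian foliations \cite{mr-quad}. A symmetric operator is called basic if its quadratic form is.

\begin{lemma}\label{lem:algebra}
Let $(V,\cF)$ be a model.
\begin{enumerate}[a)]
\item The point leaves form a subspace $V_0$. The model $\cF$ is the product of the points of $V_0$ with a model $\cF'$ on $V_0^\perp$ whose only point leaf is the origin.
\item If $V=E\oplus E'$ is an orthogonal splitting with basic projections, then $(x,x')\mapsto(\lambda x,\lambda'x')$ maps leaves into leaves for all real $\lambda,\lambda'$.
\item Two basic orthogonal projections $e,e_1$ with $\|e-e_1\|<1$ are conjugate by a linear isometry that permutes the leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thm.~A]{mr-lap}, the graded algebra $A$ of basic polynomials separates the leaves and is preserved by the Laplacian. It is therefore closed under the pairing $\langle\nabla f,\nabla g\rangle$.

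a) By equidistance, $\{z\}$ is a leaf if and only if $\langle\cdot,z\rangle$ is basic. So $V_0$ is a subspace and each leaf lies in a translate of $V_0^\perp$. The algebra $A$ is preserved by derivatives in the directions of $V_0$, hence by the corresponding translations. These therefore permute the leaves.

b) Pairing with $|x|^2$ shows that $A$ is graded by the degrees in $x$ and $x'$ separately.

c) The pairing shows that the basic operators are closed under $ST+TS$, so polynomials in a basic operator are basic. Put $u=e+e_1-1$. Then $u^2=1-(e-e_1)^2$ is invertible, $ue_1=eu$, and $u^2$ commutes with $e_1$. The symmetric involution $s=u|u|^{-1}$ satisfies $se_1=es$. It is a polynomial in $u$, so it is basic, and it permutes the leaves by (b).
\end{proof}

Observe that $V_0^\perp/\cF'$ has no Euclidean factor. Indeed, a line through the origin would give two leaves in the unit sphere at distance $2$, and these would be points. By the de Rham theorem of Foertsch and Lytchak \cite{fl}, the isometries of a finite-dimensional geodesic space preserve its Euclidean factor and permute its irreducible factors. Hence, for a product of models whose point leaves form the space $V_0$,
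\begin{equation}\label{eq:derham}
I(\cF_1\times\cF_2)^0=SO(V_0)\times I(\cF_1')^0\times I(\cF_2')^0.
\end{equation}

For leaves $a,b$ of a model, let $|a|$ be the norm of the points of $a$ and put
\[
h(a,b)=\max_{z\in a,\ z'\in b}\langle z,z'\rangle=\tfrac12\bigl(|a|^2+|b|^2-d(a,b)^2\bigr).
\]
By equidistance, the maximum is unchanged if one of $z,z'$ is held fixed. A bijection of $V/\cF$ belongs to $I(\cF)$ if and only if it preserves $h$.

\begin{lemma}\label{lem:splitting}
Let $\cF$ be a model on $E\oplus E'$ such that $(x,x')\mapsto|x|$ is basic and $V_0\subset E'$. Let $I_E\subset I(\cF)$ be the closed subgroup preserving $|x|$. If $I_E^0\subset\Lambda(\cF)$, then $\cF$ has the lifting property.
\end{lemma}

\begin{proof}
Let $\varphi\in I(\cF)$. Let $E_1$ and $E_2$ be the unions of the leaves $\varphi(a)$ with $a\subset E$ and $a\subset E'$, respectively. A leaf $a$ lies in $E$ if and only if $h(a,b)\le0$ for all $b\subset E'$, and the same holds with $E$ and $E'$ exchanged. So $E_1$ and $E_2$ are closed convex cones, each polar to the other. A nonzero leaf $a$ is a point if and only if $h(a,b)=-|a||b|$ for some nonzero leaf $b$. So $\varphi$ permutes the point leaves, and $E_1$ contains none except the origin.

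We claim that $E_1$ is a linear subspace. Otherwise take $y\in E_1$ with $-y\notin E_1$. Projecting onto the two polar cones, write $-y=y_1+y_2$ with $y_i\in E_i$. Then $y_2\ne0$ and $-y_2=y+y_1\in E_1$. Let $a$ be the leaf through $-y_2$. By Lemma \ref{lem:algebra}(b), $-a$ is a leaf. Thus $a\subset E_1$ and $-a\subset E_2$, so all inner products between points of $a$ are nonnegative. It follows that $0\notin\conv(a)$. Describing the convex hull by its support function gives
\[
\conv(a)=\{z:\ h(L_z,b)\le h(a,b)\text{ for all leaves }b\},
\]
which is a union of leaves. Its unique point of least norm is then a nonzero point leaf in $E_1$. This contradiction proves the claim, and $E_2=E_1^\perp$.

Let $e,e_1$ be the orthogonal projections onto $E,E_1$. The function $|e_1z|=d(z,E_2)$ is basic and equals $|x|\circ\varphi^{-1}$. If $\varphi$ is close to the identity, then $e_1$ is close to $e$, and Lemma \ref{lem:algebra}(c) gives $\varphi\in\Lambda(\cF)I_E$. By hypothesis $\Lambda(\cF)I_E$ is a finite union of cosets of the closed subgroup $\Lambda(\cF)$. Since this union has an interior point, $\Lambda(\cF)$ is open.
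\end{proof}

\begin{lemma}\label{lem:composed}
If $\cF$ is composed over a model $\cF_0$ with the lifting property, then $\cF$ has the lifting property.
\end{lemma}

\begin{proof}
The points $(x,x')$ and $(-x,x')$ lie on the same leaf, so $V_0\subset E'$. By Lemma \ref{lem:splitting} it suffices to lift a given $\varphi\in I_E^0$. We proceed in three steps.

\smallskip
\noindent\textbf{1) $\varphi$ preserves $|\kappa(x)|$.}
Let $m_\lambda$ be the map of the leaf space induced by $(x,x')\mapsto(\lambda x,x')$. For $0\le\lambda\le1$, the leaf $m_\lambda a$ is the only one at distance $(1-\lambda)|x|$ from $a$ and $\lambda|x|$ from $E'$. So $\varphi$ commutes with these maps and, by taking inverses, with $m_\lambda$ for all $\lambda\ge0$. The same argument applies to scalings of $x'$. In particular $\varphi$ commutes with the projection to $E/\cF$, and it is enough to prove the assertion there.

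If $l=m$, then $|\kappa(x)|=|x|^2$. If $l>m+1$, the unit sphere of $E/\cF$, with its angular metric doubled, is the unit sphere of the cone $(W/\cF_0)\times[0,\infty)$. The last coordinate is $\sqrt{1-|\kappa(x)|^2}$. The connected group $I_E^0$ thus acts on this cone by isometries fixing the origin. By \cite{fl} it preserves the last coordinate.

\smallskip
\noindent\textbf{2) $\varphi$ induces an element of $I(\cF_0)^0$.}
Let $B=\{(x,x'):|\kappa(x)|=|x|^2\}$. The map $\kappa\times\mathrm{id}$ induces a homeomorphism $a\mapsto a_0$ from $B/\cF$ onto the leaf space of $\cF_0$. By step 1, $\varphi$ induces a bijection $\varphi_0$ of that leaf space. We show that it preserves the function $h_0$ associated with $\cF_0$.

Let $a,b\subset B$ be leaves, and let $\rho$ be the product of the values of $|x|$ on $a$ and on $b$. If $\rho=0$, then $h_0(a_0,b_0)=h(a,b)$. Suppose $\rho>0$. If $P_ux=x$, the projection of $x$ to the fixed space of $P_{u'}$ has squared norm $\frac12(|x|^2+\langle\kappa(x),u'\rangle)=|x|^2\cos^2(\theta/2)$, where $\theta\in[0,\pi]$ is the angle between $u$ and $u'$. Hence, for $\lambda>0$,
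\begin{align*}
h(m_\lambda a,b)&=\max\bigl\{\lambda\rho\cos(\theta/2)+\langle x',y'\rangle\bigr\},\\
h_0(a_0,b_0)&=\max\bigl\{\rho^2\cos\theta+\langle x',y'\rangle\bigr\}.
\end{align*}
Both maxima run over $(w,x')\in a_0$ and $(w',y')\in b_0$, and $\theta$ is the angle between $w$ and $w'$. Since $\cos\theta=\sup_{t>0}\bigl(4t\cos(\theta/2)-2t^2-1\bigr)$, we obtain
\[
h_0(a_0,b_0)=\sup_{t>0}\bigl(h(m_{4t\rho}\,a,b)-(2t^2+1)\rho^2\bigr).
\]
The right side is invariant under $\varphi$. So $\varphi\mapsto\varphi_0$ is a continuous homomorphism from $I_E^0$ to $I(\cF_0)^0$.

\smallskip
\noindent\textbf{3) The lift.}
By hypothesis $\varphi_0$ is induced by a linear isometry. It preserves $|w|$, so it lies in $O(W)\times O(E')$. Every element of the compact connected Lie group $I_E^0$ is a square, so we may choose it in $SO(W)\times O(E')$. It is then covered through $\kappa\times\mathrm{id}$ by some $g\in O(E)\times O(E')$, which permutes the leaves of $\cF$. The isometry $\chi=g^{-1}\varphi$ of the leaf space preserves $|x|$ and $|\kappa(x)|$ and fixes each leaf in $B$.

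Suppose $\kappa(x)\ne0$ and put $u=\kappa(x)/|\kappa(x)|$. The squared distance from $x$ to the fixed space of $P_{u'}$ is $\frac12(|x|^2-\langle\kappa(x),u'\rangle)$. So $(x,x')$ has a unique nearest point in $B$, namely $(x_+,x')$ with $x_+=\frac12(x+P_ux)$. Moreover $\kappa(x_+)$ is a positive multiple of $\kappa(x)$. By Lemma \ref{lem:algebra}(b) for $\cF_0$, the leaf through $(x,x')$ is therefore determined by $|x|$, by $|\kappa(x)|$ and by its nearest leaf in $B$. Thus $\chi$ fixes a dense set of leaves, and $\varphi$ is induced by $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Mendes \cite{mendes} proved that, for an orthogonal representation $V$ of a compact group $G$, every element of the identity component of the isometry group of $V/G$ lifts to an isometry of $V$. So homogeneous models have the lifting property. It passes to products by \eqref{eq:derham} and to compositions by Lemma \ref{lem:composed}.

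A compact Lie group has countably many conjugacy classes of closed subgroups, so there are countably many homogeneous models. For a given $\cF_0$, the basic projections form a compact set. By Lemma \ref{lem:algebra}(c) there are then only finitely many splittings $W\oplus E'$, up to linear isometries permuting the leaves. There are countably many Clifford systems up to orthogonal conjugacy, and a change of orthonormal basis in $W$ only replaces one Clifford system by another. Hence countably many models are composed over $\cF_0$, and the count follows by induction.
\end{proof}

\section{Smoothness of Closed Transnormal Systems}\label{sec:main}

This section combines the criterion with the rigidity of standard models. For $p\in M$, let $s(p)$ be the codimension in $\nu_pL_p$ of the space of point leaves of the slice. Lemma \ref{lem:strata} below identifies it with the codimension of the stratum through $p$. Our main result is the following:

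\begin{theorem}\label{thm:main}
Let $\cF$ be a closed transnormal system on a complete connected Riemannian manifold $M$.
\begin{enumerate}[a)]
\item If the slices at the points of a leaf $L$ are standard, then $\cF$ is smooth at every point of $L$.
\item $\cF$ is smooth at every point outside $Z=\{s\ge7\}$. The set $Z$ is closed, is a union of leaves, and is a countable union of submanifolds of codimension at least seven.
\item $\cF$ is a singular Riemannian foliation in each of the following cases:
\begin{enumerate}[i)]
\item all slices are standard, for instance homogeneous;
\item $\cF$ has codimension at most two;
\item the leaves have dimension at most four;
\item $M$ has dimension at most seven;
\item $M/\cF$ is isometric to a Riemannian orbifold.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (a)]
Cover $L$ by countably many relatively compact discs. By Theorem \ref{thm:criterion} it suffices to show that each disc $D$ meets countably many congruence classes. By Theorem \ref{thm:standard} there are countably many linear isometry types of slices, so we may restrict to the points $q\in D$ whose slice has the same type as that of a fixed $p\in D$.

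For each such $q$ choose a linear isometry $k_q:\nu_qL\to\nu_pL$ taking $\cF_q$ to $\cF_p$, and use the same letter for the map of leaf spaces. By Theorem \ref{thm:slices}, $k_q\tau_{pq}\in I(\cF_p)$. If $k_q\tau_{pq}=\lambda k_{q'}\tau_{pq'}$ with $\lambda\in\Lambda(\cF_p)$, then
\[
\tau_{qq'}=\tau_{pq'}\tau_{pq}^{-1}=k_{q'}^{-1}\lambda^{-1}k_q
\]
is induced by a linear isometry, and $q$ is congruent to $q'$. Since $\Lambda(\cF_p)$ has finite index, these points fall into finitely many classes.
\end{proof}

For the remaining parts we must recognize standard slices. We use four results from the literature:

\smallskip
1. Over an open dense subset of the leaf space of a closed transnormal system, the projection is a smooth Riemannian submersion. If $\xi$ is a normal field along a leaf in this part and projects to a single vector, then $x\mapsto\exp\xi(x)$ is a submersion onto a leaf \cite[Sec.~3 and App.~B]{mr-lap}.

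2. The tangent cone of $M/\cF$ at $L_p$ is the quotient of $\nu_pL_p/\cF_p$ by a finite group of isometries \cite[Sec.~3.2 and Thm.~D]{mr-lap}.

3. The parallel and focal manifolds of a compact isoparametric submanifold of Euclidean space form a product of a foliation by points and irreducible isoparametric foliations \cite{terng}. An irreducible factor of codimension one consists of concentric spheres, and one of codimension at least three is homogeneous \cite{thorb}. A factor of codimension two comes from an isoparametric hypersurface of a sphere. By the classification of these hypersurfaces it is homogeneous or of Ferus-Karcher-M\"unzner type; see \cite{ccj,chi,dn,miyaoka} and the survey \cite{chi-survey}.

4. A singular Riemannian foliation of a round sphere with leaves of dimension at most three is given by the orbits of an isometric group action \cite{rad-low}.

\begin{proposition}\label{prop:recognition}
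A model $(V,\cF)$ is standard in each of the following cases:
\begin{enumerate}[a)]
\item $V/\cF$ is flat on an open dense set, which holds if $\cF$ has codimension at most two;
\item the leaves have dimension at most three;
\item $\dim V-\dim V_0\le6$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Take a leaf $a$ and a normal field $\xi$ as in result 1. The total space and the base are flat, so the O'Neill tensor vanishes and $\xi$ is parallel in the normal bundle. Such fields span the normal bundle of $a$. If $A_\xi$ is the shape operator, the differential of $x\mapsto x+t\xi(x)$ is $1-tA_\xi$. For each $t$ it has constant rank along $a$, by result 1. So the principal curvatures in the direction $\xi$ are constant, and $a$ is isoparametric. Its parallel and focal manifolds are leaves and fill $V$. By result 3 the model is standard. In codimension at most two, $V/\cF$ is a metric cone of dimension at most two, and so is flat on an open dense set.

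b) We show by induction on $\dim V$ that the model is homogeneous. This is clear if $\dim V\le1$. In general, $\cF$ restricts to a closed transnormal system on the unit sphere. Its slices have smaller dimension than $V$, and by \eqref{eq:dim} their leaves have dimension at most three. They are homogeneous by induction. By Theorem \ref{thm:main}(a) the system on the sphere is a singular Riemannian foliation. By result 4 its leaves are the orbits of a connected subgroup of $O(V)$. Being closed, they are also the orbits of its closure.

c) The factor $\cF'$ of Lemma \ref{lem:algebra}(a) has codimension at most two or has leaves of dimension at most three.
\end{proof}

\begin{lemma}\label{lem:strata}
The function $s$ is basic and upper semicontinuous. Near $p$, the leaves of dimension $\dim L_p$ fill a submanifold of codimension $s(p)$. Every slice has the same codimension as $\cF$.
\end{lemma}

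\begin{proof}
Let $L=L_p$ and let $D\subset L$ be a disc around $p$. For $q\in D$ let $V_0(q)$ be the space of point leaves of $\cF_q$. The sheet through a point of $V_0(p)$ is a smooth section. By Theorem \ref{thm:slices} these sections give an isometry $V_0(p)\to V_0(q)$ that fixes the origin, and hence is linear. So the $V_0(q)$ form a smooth subbundle, and $s$ is constant on $L$. The second assertion now follows from \eqref{eq:dim}.

Let $x=\exp v$ with $v\in\cO|_D$, and let $\sigma$ be a local section through $v$ of the sheet of $v$. The points $\exp(\sigma(q)+z)$, with $z\in V_0(q)$ small, form a submanifold of codimension $s(p)$ through $x$. By Lemma \ref{lem:algebra}(a) and \eqref{eq:dim}, they lie on leaves of dimension $\dim L_x$. Hence $s(x)\le s(p)$.

It follows that $\{s\ge k\}$ is closed and is a countable union of submanifolds of codimension at least $k$. The value $s=1$ does not occur, since a model on a line consists of points. So $\{s=0\}$ is open, dense and connected, and the leaf dimension is constant on it. The last assertion follows from \eqref{eq:dim}.
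\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (b) and (c)]
The properties of $Z$ follow from Lemma \ref{lem:strata}. Outside $Z$ all slices are standard by Proposition \ref{prop:recognition}(c), so (b) follows from (a).

For (c), note that $\cF$ is trivially smooth at a point leaf. By (a) it suffices to see that the slices along a leaf of positive dimension are standard. This is the hypothesis in case (i). In case (ii) the slices have codimension at most two, by Lemma \ref{lem:strata}. In case (iii) their leaves have dimension at most three, by \eqref{eq:dim}. In case (iv) they have dimension at most six. In case (v) the tangent cones of $M/\cF$ are finite quotients of Euclidean spaces, so by result 2 the leaf spaces of the slices are flat on open dense sets. Proposition \ref{prop:recognition} applies in each of these cases.
\end{proof}

\begin{remark}\label{rem:open}
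The proof of Theorem \ref{thm:main}(a) uses only the two conclusions of Theorem \ref{thm:standard}. Every closed transnormal system would therefore be smooth if there were countably many models up to linear isometry and each had the lifting property. We have not proved either statement for arbitrary models. A counterexample to smoothness would need a slice that is not standard. In particular it would be neither homogeneous nor isoparametric, and after the factor of point leaves is removed it would have codimension at least three and leaves of dimension at least four.
\end{remark}

\begin{thebibliography}{MR20b}

\bibitem[AR17a]{ar1} M.~M. Alexandrino and M.~Radeschi, \emph{Smoothness of isometric flows on orbit spaces and applications}, Transform. Groups \textbf{22} (2017).

\bibitem[AR17b]{ar2} M.~M. Alexandrino and M.~Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017).

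\bibitem[Bol73]{bolton} J.~Bolton, \emph{Transnormal systems}, Quart. J. Math. Oxford \textbf{24} (1973).

\bibitem[CCJ07]{ccj} T.~E. Cecil, Q.-S. Chi and G.~R. Jensen, \emph{Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. \textbf{166} (2007).

\bibitem[Chi20a]{chi} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020).

\bibitem[Chi20b]{chi-survey} Q.-S. Chi, \emph{The isoparametric story, a heritage of \'Elie Cartan}, arXiv:2007.02137.

\bibitem[dMS25]{ms} M.~de Melo and I.~Struchiner, \emph{The closure of linear foliations}, arXiv preprint, January 2025.

\bibitem[DN85]{dn} J.~Dorfmeister and E.~Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985).

\bibitem[FL08]{fl} T.~Foertsch and A.~Lytchak, \emph{The de Rham decomposition theorem for metric spaces}, Geom. Funct. Anal. \textbf{18} (2008).

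\bibitem[FY94]{fy} K.~Fukaya and T.~Yamaguchi, \emph{Isometry groups of singular spaces}, Math. Z. \textbf{216} (1994).

\bibitem[KL22]{kl} V.~Kapovitch and A.~Lytchak, \emph{The structure of submetries}, Geom. Topol. \textbf{26} (2022).

\bibitem[LW24]{lw} A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem[Men21]{mendes} R.~A.~E. Mendes, \emph{Lifting isometries of orbit spaces}, Bull. Lond. Math. Soc. \textbf{53} (2021); arXiv:2004.00097.

\bibitem[MR19]{mr-slice} R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[MR20a]{mr-lap} R.~A.~E. Mendes and M.~Radeschi, \emph{Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, Geom. Funct. Anal. \textbf{30} (2020); arXiv:1908.05796.

\bibitem[MR20b]{mr-quad} R.~A.~E. Mendes and M.~Radeschi, \emph{Singular Riemannian foliations and their quadratic basic polynomials}, Transform. Groups \textbf{25} (2020).

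\bibitem[Miy13]{miyaoka} R.~Miyaoka, \emph{Isoparametric hypersurfaces with $(g,m)=(6,2)$}, Ann. of Math. \textbf{177} (2013); errata, \textbf{183} (2016).

\bibitem[Mol88]{molino} P.~Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem[Rad12]{rad-low} M.~Radeschi, \emph{Low dimensional singular Riemannian foliations on spheres}, Ph.D. thesis, University of Pennsylvania, 2012; arXiv:1203.6113.

\bibitem[Rad14]{rad-cliff} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1401.2546.

\bibitem[Ter85]{terng} C.-L. Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. \textbf{21} (1985).

\bibitem[Tho91]{thorb} G.~Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991).

\end{thebibliography}

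\end{document}
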